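# A short proof of the Badanin–Brüning–Korotyaev theorem on the Lyapunov function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Badanin, Brüning and Korotyaev on Schrödinger operators with an integrable periodic $2\times2$ matrix potential. When the Cauchy data are grouped by component, an identity from accelerator physics gives the Lyapunov function in closed form. Its asymptotics then follow from the trace of one $2\times2$ matrix. No second-order expansion and no eigenvalue perturbation theory are needed.

## 1. The theorem

Let $V$ be a real symmetric, 1-periodic $2\times2$ matrix function with entries in $L^1(0,1)$. After a constant rotation we may assume
$$\int_0^1V(t)\,dt=\operatorname{diag}(v_1,v_2).$$
Let $T=-d^2/dx^2+V$ be the self-adjoint operator in $L^2(\mathbb R,\mathbb C^2)$ defined by its quadratic form on $H^1$. Its domain consists of the $y\in H^1$ such that $y'$ is locally absolutely continuous and $-y''+Vy\in L^2$.

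The monodromy matrix $M(\lambda)$ maps the Cauchy data at $0$ of a solution of $-y''+Vy=\lambda y$ to its Cauchy data at $1$. It is entire in $\lambda$, real for real $\lambda$, and has determinant $1$ by Liouville's formula. Its eigenvalues are called *multipliers*. Put
$$\mu_k=\tfrac14\operatorname{Tr}M^k,\qquad \rho=\frac{\mu_2+1}{2}-\mu_1^2 .$$
Throughout, $z=\sqrt\lambda$ with $\operatorname{Re}z\ge0$, and $|\cdot|$ denotes the operator norm of a matrix. We write
$$E=e^{|\operatorname{Im}z|},\qquad a_m=\cos z+v_m\frac{\sin z}{2z},\qquad \rho_0=\frac{a_1-a_2}{2}=(v_1-v_2)\frac{\sin z}{4z},$$
$$\mathcal D_r=\{\lambda:\ |z|>r,\ \ |z-\pi n|>\pi/4\ \text{ for all } n\ge1\}.$$

**Theorem 1** ([BBK, Theorem 1.1]). *Let $v_1<v_2$. For large $r$ there is an analytic branch $\sqrt\rho=\rho_0(1+o(1))$ on $\mathcal D_r$. The function $\Delta=\mu_1+\sqrt\rho$ is analytic on the two-sheeted Riemann surface of $\sqrt\rho$, and its branches $\Delta_1=\mu_1+\sqrt\rho$ and $\Delta_2=\mu_1-\sqrt\rho$ have the following properties.*

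*(i) The multipliers can be listed as $\tau_1,\tau_1^{-1},\tau_2,\tau_2^{-1}$ so that $\Delta_m=\frac12(\tau_m+\tau_m^{-1})$. Moreover,*
$$\Delta_m(\lambda)=\cos z+v_m\frac{\sin z}{2z}+O\Big(\frac{E}{|\lambda|}\Big),\qquad\lambda\in\mathcal D_1 .$$

*(ii) A point $\lambda\in\mathbb C$ lies in $\sigma(T)$ if and only if $\Delta_m(\lambda)\in[-1,1]$ for some $m$.*

*(iii) If $\lambda\in\sigma(T)$, then $\rho(\lambda)\ge0$.*

*(iv) If $\Delta_m$ is real analytic on an open real interval and $-1<\Delta_m<1$ there, then $\Delta_m'$ has no zero in that interval.*

If $\rho$ is the square of an entire function, the surface consists of two copies of $\mathbb C$. Outside $\mathcal D_r$ the labels $1,2$ depend on a choice of cuts, which plays no role below. Our $\rho_0$ is the negative of the one in [BBK]. With the sign printed there, $v_1$ and $v_2$ would have to be interchanged in (i).

## 2. Earlier proofs and what is new

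The main work in Theorem 1 is the construction and asymptotics of $\sqrt\rho$. The function $\rho$ is defined as a difference of terms of order $E^2$, but is itself only of order $E^2/|\lambda|$. Two proofs are known to me.

1. Badanin, Brüning and Korotyaev [BBK] expand $\operatorname{Tr}M$ and $\operatorname{Tr}M^2$ to second order in $V$. They prove an identity between double integrals over one and two periods, use it to cancel these integrals in $\rho$, and estimate the third-order remainders.

2. Chelkak and Korotyaev [CK] treat $N\times N$ potentials in $L^2$; see also [K]. In this approach the $\Delta_m$ are the eigenvalues of $L=\frac12(M+M^{-1})$. One expands the blocks of $L$ and locates its eigenvalues by the perturbation theory of normal matrices. To obtain Theorem 1 one must count these eigenvalues and match them with the analytic branches. This is the simplest earlier route I know.

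Both papers quote the pairing of the multipliers and the description of $\sigma(T)$ as a theorem of Lyapunov. Earlier estimates for the matrix Hill equation are due to Carlson [Ca].

We also use $L$, but order the Cauchy data as $(y_1,y_1',y_2,y_2')$. The diagonal blocks of $L$ are then *exactly scalar*, and
$$\Delta_{1,2}=\frac{p_1+p_2}{2}\pm\sqrt{\Big(\frac{p_1-p_2}{2}\Big)^2+w}$$
with explicit entire functions $p_1,p_2,w$. For symplectic $4\times4$ matrices this identity is classical in accelerator physics; see Courant and Snyder [CS] and Edwards and Teng [ET].

What is new is its use to prove Theorem 1. It performs the cancellation in $\rho$ before anything is estimated. A single trace computation then gives both $p_m=a_m+O(E/|\lambda|)$ and $w=O(E^2/|\lambda|^2)$, and one scalar square root gives the branch, its label and its asymptotics together. This removes the double integrals of the first proof, and the perturbation theorem, counting and matching of the second. The simplification is specific to $2\times2$ potentials, which is the setting of the theorem.

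Steps 4 and 5 below are not new in substance. Step 4 is the standard Floquet argument, included so that Lyapunov's theorem need not be quoted. Step 5 follows [BBK], with a sign change in place of the implicit function theorem.

## 3. Proof of Theorem 1

### Step 1. The closed formula

Let $j=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. The adjugate of a $2\times2$ matrix $X$ is
$$X^\sharp=(\operatorname{Tr}X)I-X=j^{-1}X^{\mathsf T}j .$$
The map $X\mapsto X^\sharp$ is a linear, norm-preserving involution, and $XX^\sharp=X^\sharp X=(\det X)I$.

Use the coordinates $Y=(y_1,y_1',y_2,y_2')$ and split $M$ into $2\times2$ blocks $M_{mk}$. Since $V$ is symmetric, the Wronskian $y^{\mathsf T}u'-y'^{\mathsf T}u$ of two solutions is constant. This says that $M^{-1}=J^{-1}M^{\mathsf T}J$, where $J=\operatorname{diag}(j,j)$. In blocks, $(M^{-1})_{mk}=M_{km}^\sharp$. Hence
$$L:=\frac{M+M^{-1}}2=\begin{pmatrix}p_1I&W\\W^\sharp&p_2I\end{pmatrix},\qquad p_m=\frac{\operatorname{Tr}M_{mm}}2,\qquad W=\frac{M_{12}+M_{21}^\sharp}2. \tag{1}$$

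As $M^{-1}$ is similar to $M^{\mathsf T}$, we have $\operatorname{Tr}M^{-k}=\operatorname{Tr}M^k$. So the definitions of $\mu_1$ and $\rho$ read
$$\mu_1=\tfrac14\operatorname{Tr}L,\qquad \rho=\tfrac14\operatorname{Tr}L^2-\big(\tfrac14\operatorname{Tr}L\big)^2. \tag{2}$$
Substituting (1) gives
$$\mu_1=\frac{p_1+p_2}2,\qquad \rho=d^2+w,\qquad\text{where}\quad d=\frac{p_1-p_2}2,\quad w=\det W. \tag{3}$$

The same similarity shows that $\tau$ and $\tau^{-1}$ have equal multiplicity as multipliers. Since $\det M=1$, the multiplicity of $-1$ is even, and hence so is that of $1$. The multipliers are therefore $\tau_1^{\pm1},\tau_2^{\pm1}$, and $L$ has the eigenvalues $\nu_m=\frac12(\tau_m+\tau_m^{-1})$, each twice. By (2), $\mu_1=\frac12(\nu_1+\nu_2)$ and $\rho=\frac14(\nu_1-\nu_2)^2$. Thus $\nu_1,\nu_2$ are the numbers $\mu_1\pm\sqrt\rho$. This is the first assertion of (i).

### Step 2. One trace

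Let $\lambda\ne0$ and replace the coordinates $y_m'$ by $y_m'/z$. This conjugates all four blocks by the same matrix, so (1) still holds and $p_1,p_2,w$ are unchanged. The equation becomes
$$Y'=zJY+z^{-1}QY,\qquad Q=(V_{mk}N)_{m,k=1,2},\qquad N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Here $|Q|=|V|$. Also $|e^{zxJ}|=E^x$ for $x\ge0$, since $J$ is normal with eigenvalues $\pm i$.

The fundamental matrix satisfies
$$\Phi(x)=e^{zxJ}+\frac1z\int_0^xe^{z(x-t)J}Q(t)\Phi(t)\,dt .$$
The $n$-th term of its iteration series at $x=1$ is an integral over $0<t_1<\dots<t_n<1$. Its norm is at most $E\kappa^n/n!$, where $\kappa=|z|^{-1}\int_0^1|V|$. Keeping the terms $n=0,1$ and writing $R(x)=e^{zxj}=I\cos zx+j\sin zx$, we get
$$M_{mk}=\delta_{mk}R(1)+\frac1z\int_0^1V_{mk}(t)X(t)\,dt+G_{mk},\qquad X(t)=R(1-t)NR(t), \tag{4}$$
with $|G_{mk}|\le\varepsilon:=E(e^\kappa-1-\kappa)$. For $|\lambda|\ge1$ we have $\varepsilon=O(E/|\lambda|)$.

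The trace of $X(t)$ does not depend on $t$:
$$\operatorname{Tr}X(t)=\operatorname{Tr}\big(NR(1)\big)=\sin z .$$
Taking the trace in (4) gives $p_m=a_m+\frac12\operatorname{Tr}G_{mm}$. Since $V_{12}=V_{21}$ and $X+X^\sharp=(\sin z)I$, the two integrals in $M_{12}+M_{21}^\sharp$ add up to $\frac{\sin z}{z}\big(\int_0^1V_{12}\big)I=0$. Hence $|W|\le\varepsilon$, and
$$|p_m-a_m|\le\varepsilon,\qquad |w|\le\varepsilon^2. \tag{5}$$

### Step 3. The branch and its asymptotics

From $|\sin z|^2=\sin^2(\operatorname{Re}z)+\sinh^2(\operatorname{Im}z)$ we have, with an absolute constant $c>0$,
$$|\sin z|\ge cE\min\{1,\operatorname{dist}(z,\pi\mathbb Z)\}. \tag{6}$$
As $v_1\neq v_2$, it follows that $|\rho_0|$ is comparable to $E/|z|$ on $\mathcal D_1$. By (5), on $\mathcal D_r$ with $r$ large,
$$d=\rho_0\big(1+O(|z|^{-1})\big)\neq0,\qquad w/d^2=O(|z|^{-2}),\qquad |w/d^2|<\tfrac12 .$$
Using the principal root, define
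$$\sqrt\rho:=d\,(1+w/d^2)^{1/2}=d+O(E|z|^{-3}).$$
By (3), this is an analytic square root of $\rho$ on $\mathcal D_r$, asymptotic to $\rho_0$. In particular $\rho\not\equiv0$. Since $\mu_1$ and $\rho$ are entire, $\Delta$ is analytic on the Riemann surface of $\sqrt\rho$.

Now $\mu_1+d=p_1$ and $\mu_1-d=p_2$, so
$$\Delta_m=p_m+O(E|z|^{-3})=a_m+O(E/|\lambda|)\qquad\text{on }\mathcal D_r. \tag{7}$$
On the bounded set $\mathcal D_1\setminus\mathcal D_r$ both branches are bounded, so the estimate in (i) holds there too. This proves (i).

### Step 4. The spectrum

We have $\frac12(\tau+\tau^{-1})\in[-1,1]$ exactly when $|\tau|=1$. So (ii) says that $\lambda\in\sigma(T)$ if and only if some multiplier has modulus $1$.

Suppose $\tau$ is such a multiplier. There is a solution $y\ne0$ with $y(x+1)=\tau y(x)$, so $|y|$ and $|y'|$ are periodic. Take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$, and put $u_n(x)=\chi(x/n)y(x)$. Then $u_n\in\operatorname{Dom}T$ and $\|u_n\|\to\infty$, while
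$$(T-\lambda)u_n=-2n^{-1}\chi'(x/n)\,y'-n^{-2}\chi''(x/n)\,y\longrightarrow0\quad\text{in }L^2 .$$
Hence $\lambda\in\sigma(T)$.

Suppose instead that no multiplier has modulus $1$. As $T$ is self-adjoint, it suffices to take $\lambda$ real and show that $T-\lambda$ is onto. Let $f\in L^2$ and $f_n=\|f\|_{L^2(n,n+1)}$. Use the coordinates of Step 1. By variation of constants, the solutions of $-y''+Vy-\lambda y=f$ satisfy
$$Y(n+1)=MY(n)+F_n,\qquad |F_n|\le Cf_n,\qquad \sup_{[n,n+1]}|Y|\le C\big(|Y(n)|+f_n\big).$$
Here $F_n$ does not depend on the solution, and $C$ does not depend on $n\in\mathbb Z$.

The matrix $(e^{i\theta}-M)^{-1}$ is bounded for real $\theta$. By Parseval's identity, the formula
$$\sum_nY_ne^{-in\theta}=(e^{i\theta}-M)^{-1}\sum_nF_ne^{-in\theta}$$
defines a square-summable sequence with $Y_{n+1}=MY_n+F_n$. The solution with $Y(0)=Y_0$ has $Y(n)=Y_n$ for all $n\in\mathbb Z$, so it lies in $H^1$. Thus $y\in\operatorname{Dom}T$ and $(T-\lambda)y=f$. This proves (ii).

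### Step 5. Positivity and monotonicity

If $\lambda\in\sigma(T)$, then $\lambda$ and $\mu_1(\lambda)$ are real, and by (ii) so is some $\Delta_m(\lambda)$. Hence $\rho=(\Delta_m-\mu_1)^2\ge0$ at $\lambda$. This proves (iii).

For (iv), fix $\lambda_0$ in the interval. Extend $\Delta_m$ to a holomorphic function $g$ on a disc centred at $\lambda_0$, so small that $|\operatorname{Re}g|<1$ on it. The identity $(g-\mu_1)^2=\rho$ persists, so $g(\lambda)$ is always one of the values $\Delta_1(\lambda),\Delta_2(\lambda)$. Since $\sigma(T)\subset\mathbb R$, (ii) shows that $\operatorname{Im}g$ has no zero in the open upper half-disc. It therefore has constant sign there.

In particular $g$ is not constant, so $g(\lambda_0+h)=g(\lambda_0)+bh^k+O(h^{k+1})$ with $k\geq 1$ and real $b\ne0$. If $k\ge2$, the rays $\arg h=\pi/(2k)$ and $\arg h=3\pi/(2k)$ both lie in the upper half-plane, and $\operatorname{Im}g$ has opposite signs on them for small $|h|$. Hence $k=1$, that is, $\Delta_m'(\lambda_0)\ne0$. ∎

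**Remark.** The proof gives two refinements. By (7), each branch agrees on $\mathcal D_r$ with the entire function $p_m$ up to $O(E|\lambda|^{-3/2})$. Also, $(\sqrt\rho-d)(\sqrt\rho+d)=w$, so by (5) one of the two factors has modulus at most $\varepsilon$. Hence at every $\lambda\ne0$, and even if $v_1=v_2$, the two values of $\Delta$ can be ordered so that
$$|\Delta_m-a_m|\le2\varepsilon\le\kappa^2e^{\kappa}E .$$

## Appendix. The second theorem of [BBK]

This appendix is not needed for Theorem 1. It shows that (1)–(6) also give [BBK, Theorem 1.2]. Sharper eigenvalue asymptotics are in [CK].

The periodic and antiperiodic eigenvalues are the zeros of
$$D_\pm:=\tfrac14\det(M\mp I)=(\mu_1\mp1)^2-\rho=(1\mp p_1)(1\mp p_2)-w, \tag{8}$$
where the equalities follow from Step 1. These zeros are real by (ii). List them increasingly, with multiplicity, in groups $\lambda_{n,1}\le\dots\le\lambda_{n,4}$. Here $n$ is even for $D_+$ and odd for $D_-$, and the group $n=0$ has only two members. List the zeros $r_1,r_2,\dots$ of $\rho$, called *resonances*, by increasing modulus and with multiplicity. Put
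$$\beta_n=\frac1n+\Big|\int_0^1V(t)e^{2\pi int}dt\Big| .$$
Then $\beta_n\to0$, and $(\beta_n)\in\ell^2$ if $V\in L^2(0,1)$.

**Theorem 2.** *Let $v_1<v_2$. Then*
$$\lambda_{n,2m-1},\ \lambda_{n,2m}=(\pi n)^2+v_m+O(\beta_n),\qquad r_{2n-1},\ r_{2n}=(\pi n)^2+\frac{v_1+v_2}2+O(\beta_n).$$
*Any two of the periodic spectrum, the antiperiodic spectrum and the resonances determine the third, and determine $\sigma(T)$.*

The term $(v_1+v_2)/2$ is omitted in [BBK], whose proof normalises it to zero.

*Proof. Counting.* Let $\eta=E/|z\sin z|$. We have $|1\mp\cos z|\ge|\sin z|^2/(2E)$. So for $|z|\ge1$ and $\eta\le1$, formulas (3), (5) and (8) give
$$D_\pm=(1\mp\cos z)^2\big(1+O(\eta)\big),\qquad\rho=\rho_0^2\big(1+O(\eta)\big). \tag{9}$$
By (6), $\eta=O(K^{-1}+|z|^{-1})$ outside the discs $|\lambda-(\pi n)^2|<K$. Fix a large $K>\max_m|v_m|$. Apply Rouché's theorem on the boundaries of these discs and on the circles $|\lambda|=\pi^2(n+\frac12)^2$. For large $n$, the zeros in the $n$-th disc are then exactly $\lambda_{n,1},\dots,\lambda_{n,4}$ and $r_{2n-1},r_{2n}$.

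*Location.* Write $\lambda=(\pi n)^2+\zeta$ with $|\zeta|\le K$, and put $h=1/(2\pi n)$. Then $z=\pi n+h\zeta+O(h^3)$, so $(-1)^nR(1)=I+h\zeta j+O(h^2)$.

The matrix $S=2N+j$ anticommutes with $j$, so $X(t)=\frac12R(1)\big(SR(2t)-j\big)$. Also $\int_0^1V_{mk}(t)R(2t)\,dt=O(\beta_n)$. Thus (4) becomes
$$H:=(-1)^nM-I=h\Big[\operatorname{diag}\big((\zeta-v_1)j,\ (\zeta-v_2)j\big)+O(\beta_n)\Big].$$
It follows that $h^{-4}\det H\to(\zeta-v_1)^2(\zeta-v_2)^2$ uniformly. By Hurwitz's theorem, two of the four zeros tend to $v_1$ and two to $v_2$. At a zero $H$ is singular, which forces $\min_m|\zeta-v_m|=O(\beta_n)$. This gives the eigenvalue asymptotics.

Next, $(-1)^nL=I+\frac12H^2+O(h^3)$. Comparing with (1), we find
$$W=O(h^2\beta_n),\qquad(-1)^nd=\tfrac14h^2(v_1-v_2)(2\zeta-v_1-v_2)+O(h^2\beta_n).$$
At a resonance $d^2=-\det W$, so $|d|\le|W|$. Hence $2\zeta-v_1-v_2=O(\beta_n)$.

*Recovery.* By (5), the entire functions $D_\pm$ and $\rho$ have order at most $\frac12$. By Hadamard's theorem, each is determined by its zeros up to a constant factor. The factor is fixed by (9) as $\lambda\to-\infty$. For $\rho$ this uses $v_2-v_1$, which can be read off from either spectrum.

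Any two of $D_+,D_-,\rho$ determine $\mu_1$. Indeed, by (8), $4\mu_1=D_--D_+$ and $(\mu_1\mp1)^2=D_\pm+\rho$, and the sign of the entire square root is fixed by $\mu_1\to+\infty$ as $\lambda\to-\infty$. Then (8) gives the third function, and Theorem 1(ii) gives $\sigma(T)$. ∎
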